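\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\OZN}{\mathcal{O}_{Z_N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\htop}{h_{\mathrm{top}}}

\begin{document}

\title[The $C^*$-algebras of the subshifts $Z_N$]
{A short proof of Matsumoto's theorem on the $C^*$-algebras
of the nonsofic subshifts $Z_N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Matsumoto's theorem on the $C^*$-algebras $\OZN$ of
the generalized context free shifts $Z_N$. It covers simplicity, pure
infiniteness, the universal property, the K-groups and the KMS-states.
The last three are read off from one table with six columns.
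The proof also corrects the equation for the topological entropy.
The right equation is a quartic, and the sextic in the original statement
is valid only for $N=1$.
\end{abstract}

\keywords{Context free shift, purely infinite $C^*$-algebra, K-theory,
KMS-state, entropy}
\subjclass{Primary 46L35, 37B10; Secondary 46L80, 37B40}

\maketitle

\section{Introduction}

A subshift over a finite alphabet $\Sigma$ consists of the sequences in
$\Sigma^{\Z}$ that avoid a given list of forbidden words.
Fix $N\ge1$ and let $\Sigma=\{b,c,\alpha_1,\dots,\alpha_N\}$.
The subshift $Z_N$ is obtained by forbidding
\[
\alpha_i\,b^mc^k\,\alpha_j,\qquad 1\le i,j\le N,\quad m,k\ge0,\quad m\ne k .
\]
Thus $Z_1$ is the context free shift of \cite[Example 1.2.9]{LM}.
If $\theta_k$ is the number of words of length $k$ occurring in $Z_N$, then
the topological entropy is $\htop(Z_N)=\lim_k\frac1k\log\theta_k$.

In \cite{MaPres} and \cite{MaAlg}, Matsumoto attached to every subshift a
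canonical $\lambda$-graph system, and to this system a $C^*$-algebra with a
gauge action. For a topological Markov shift one recovers the Cuntz--Krieger
algebra \cite{CK}. The link between KMS-states and entropy was found for
Cuntz--Krieger algebras in \cite{EFW} and was carried further in \cite{MWY}
and \cite{PWY}. The algebra $\OZN$ of $Z_N$ was analyzed in \cite{MaZ} for
$N=1$ and in \cite{Ma} for all $N$.

The purpose of this paper is to give a short proof of the main theorem of
\cite{Ma}, in the following form.

\begin{thm}[Theorems \ref{thm:univ}, \ref{thm:K}, \ref{thm:KMS} and
Corollary \ref{cor:CK}]\label{thm:main}
Let $N\ge1$.
\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
\item
$\OZN$ is simple and purely infinite. It is the universal concrete
$C^*$-algebra for isometries $T_1,T_2$ and partial isometries
$S_1,\dots,S_N$ subject to
\begin{gather}
T_1T_1^*+T_2T_2^*+\sum_{j=1}^NS_jS_j^*=1,\label{eq:R1}\\
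S_i^*S_i=1-\sum_{\substack{m,k\ge0\\ m\ne k}}\ \sum_{j=1}^N
(T_2^mT_1^kS_j)(T_2^mT_1^kS_j)^*,\qquad i=1,\dots,N,\label{eq:R2}
\end{gather}
where the series converges in the strong operator topology.
\item
$K_0(\OZN)\cong\Z/N\Z\oplus\Z$, the class of the unit is $0$, and
$K_1(\OZN)=0$. Consequently $\OZN$ is not stably isomorphic to a
Cuntz--Krieger algebra, and for $N\ge2$ it is not stably isomorphic to
$\mathcal O_\infty$.
\item
The gauge action has a KMS-state at inverse temperature $\log\beta$ if and
only if $\beta=\beta_N$, where $\beta_N$ is the only root greater than $N$ of
\begin{equation}\label{eq:G}
G_N(\beta)=\beta^4-(N+3)\beta^3+(3N+1)\beta^2-3(N-1)\beta-(N+2).
\end{equation}
This KMS-state is unique, and $\log\beta_N=\htop(Z_N)$.
\end{enumerate}
\end{thm}

One point differs from \cite[Theorem 1.1]{Ma}. In place of $G_N$, that
statement has the polynomial
\begin{equation}\label{eq:F}
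F_N(\beta)=\beta^6-(N+3)\beta^5+(3N+1)\beta^4-2(N-1)\beta^3-(N+2)\beta^2+N-1 .
\end{equation}
For $N=1$ the two statements agree. \emph{For $N\ge2$ the statement with
$F_N$ is false}, as we show in Section 6. We refer throughout to the arXiv
version of \cite{Ma}, which we have not compared with the journal version.

The proof in \cite{Ma} goes through the $\lambda$-graph system level by
level. It computes the cokernels of $(2l+5)\times(2l+3)$ matrices and the maps
between them, and it analyzes the signs of the solutions of the corresponding
eigenvector equations. It also relies on separate general theorems for
simplicity, for the universal property, for K-theory and for KMS-states.

We use no levels. The commutative algebra generated by all the vertex
projections has a single basis on which the symbols act very simply
(Lemma \ref{lem:table}). The universal property is then checked on this
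basis, the K-groups come from a triangular change of basis, and the KMS
equations are solved by one geometric series. No signs need to be analyzed,
because a compactness argument gives a KMS-state at the entropy. The one
substantial theorem that we apply to $\OZN$ is Pimsner's exact sequence.

Several ingredients are borrowed. The projections $p,e_n,f_n$ of Section 3
come from the past equivalence classes in \cite{Ma}. The relations in the form
\eqref{eq:rel} and the Hilbert module of Section 4 are those used for
labelled spaces by Bates, Carlsen and Pask \cite{BCP}. The resulting kernel and
cokernel formula goes back to Matsumoto (see \cite{MaAlg}). Pure infiniteness
is proved by the compression method of Cuntz \cite{C77}. The description of
KMS-states as eigenvectors is that of \cite{EFW}, \cite{MWY}, \cite{PWY}, and
we obtain an eigenvector by the usual resolvent argument of Perron--Frobenius
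theory.

\section{The $C^*$-algebra of the canonical $\lambda$-graph system}

Let $X\subset\Sigma^{\mathbb N}$ be the set of one-sided sequences with no
forbidden word. Adding $b$'s at either end never creates a forbidden word.
Hence $X$ is the set of right halves of points of $Z_N$, and a word $\mu$
occurs in $Z_N$ exactly when $\mu b^\infty\in X$.
For a word $\mu$, define a $*$-endomorphism $\rho_\mu$ of $\ell^\infty(X)$ by
\[
\rho_\mu(g)(x)=
\begin{cases} g(\mu x)&\text{if }\mu x\in X,\\ 0&\text{otherwise.}\end{cases}
\]
Then $\rho_\nu\rho_\mu=\rho_{\mu\nu}$. Two points are \emph{$l$-past
equivalent} if no function $\rho_\mu(1)$ with $|\mu|=l$ separates them.
These classes, for $l\ge0$, are the vertices of the canonical $\lambda$-graph
system. Their indicator functions generate the algebra
$\A=C^*(\rho_\mu(1):\mu\text{ a word})$. It is the smallest $C^*$-subalgebra
of $\ell^\infty(X)$ that contains $1$ and is invariant under all $\rho_a$,
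$a\in\Sigma$.

In this notation, the definition in \cite[Section 2]{Ma} says that $\OZN$ is
universal for a unital homomorphic image of $\A$ and partial isometries $S_a$,
$a\in\Sigma$, such that $\sum_aS_aS_a^*=1$, each $S_aS_a^*$ commutes with $\A$,
and $S_a^*gS_a=\rho_a(g)$ for $g\in\A$. These relations imply
\begin{equation}\label{eq:rel}
S_a^*S_a=\rho_a(1),\qquad g=\sum_{a\in\Sigma}S_a\rho_a(g)S_a^*
\qquad(g\in\A).
\end{equation}
Conversely, \eqref{eq:rel} with $g=1$ makes the $S_a$ partial isometries whose
range projections add up to $1$ and are therefore orthogonal. The other
relations follow on multiplying the formula for $g$ by $S_a$ and $S_a^*$.
So we may take \eqref{eq:rel} as the defining relations.

They hold on $\ell^2(X)$ if $\A$ acts by multiplication and
$S_a\delta_x=\delta_{ax}$, where $\delta_{ax}=0$ for $ax\notin X$. We call this
representation $\pi_X$. It shows that $\A$ embeds in $\OZN$.

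Put $S_\mu=S_{\mu_1}\cdots S_{\mu_k}$ for $\mu\in\Sigma^k$. By induction on $k$,
\begin{equation}\label{eq:words}
\sum_{\mu\in\Sigma^k}S_\mu S_\mu^*=1,\qquad
gS_\mu=S_\mu\rho_\mu(g),\qquad
S_\mu^*gS_\nu=\delta_{\mu,\nu}\,\rho_\mu(g)
\end{equation}
for $\mu,\nu\in\Sigma^k$ and $g\in\A$. In particular
$\rho_\mu(1)=S_\mu^*S_\mu$, so the $S_a$ generate $\OZN$. Also,
$S_\mu^*gS_\nu=0$ for any two words neither of which is a prefix of the other.

We call $S_\xi gS_\eta^*$, with $g\in\A$, a \emph{monomial} of \emph{degree}
$|\xi|-|\eta|$. By \eqref{eq:words}, a product of monomials is a monomial and
the degrees add. Hence the monomials span a dense $*$-subalgebra.
The gauge action $\gamma_z$, $z\in\mathbb T$, multiplies a monomial of degree
$n$ by $z^n$. Its average $E=\int_{\mathbb T}\gamma_z\,dz$ is a faithful
conditional expectation. It fixes the monomials of degree $0$ and annihilates
the others.

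\begin{lem}\label{lem:coeff}
If $y$ is a monomial of degree $n$, then $S_\mu^*yS_\nu\in\A$ for all
sufficiently long words $\mu,\nu$ with $|\mu|-|\nu|=n$.
\end{lem}

\begin{proof}
Let $y=S_\xi gS_\eta^*$. Write $\mu=\mu'\mu''$ and $\nu=\nu'\nu''$ with
$|\mu'|=|\xi|$ and $|\nu'|=|\eta|$, so that $|\mu''|=|\nu''|$. By
\eqref{eq:words}, the element
$S_{\mu''}^*(S_{\mu'}^*S_\xi)\,g\,(S_\eta^*S_{\nu'})S_{\nu''}$ lies in $\A$.
\end{proof}

Finally, let $\lambda$ be the positive map $\lambda(y)=\sum_aS_a^*yS_a$ on
$\OZN$. It commutes with $\gamma$, and its restriction to $\A$ is
$\sum_a\rho_a$.

\section{The structure of $\OZN$}

For $m,k\ge0$, let $C_{m,k}$ be the set of points of $X$ that begin with
$b^mc^k\alpha_j$ for some $j$, and let $\chi_{m,k}$ be its indicator function.
These sets are nonempty and disjoint. Let $P$ be the complement of their
union. It contains every point that begins with $cb$. For $n\ge0$ put
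\begin{equation}\label{eq:basis}
\begin{gathered}
e_n=\chi_{0,n},\qquad f_n=\sum_{m\ge1}\chi_{m,m+n},\qquad
q=\sum_{k\ge0}\chi_{0,k},\qquad r=\sum_{m\ge1,\,k\ge0}\chi_{m,k},\\
p=1-q-r,\qquad d=p+e_0+f_0=1-\sum_{m\ne k}\chi_{m,k},
\end{gathered}
\end{equation}
the sums being pointwise. Thus $p$ is the indicator function of $P$.
The list of forbidden words gives
\[
\rho_b(1)=\rho_c(1)=1,\qquad \rho_{\alpha_j}(1)=d .
\]
We write $T_1=S_c$, $T_2=S_b$ and $S_j=S_{\alpha_j}$. The first two are
isometries.

\begin{lem}\label{lem:table}
The maps $\rho_a$ and $\lambda$ act as follows, for $n\ge0$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccccc}
g & p & q & r & e_0 & e_{n+1} & f_n\\ \hline
\rho_b(g) & p & 0 & q+r & 0 & 0 & e_{n+1}+f_{n+1}\\
\rho_c(g) & p+r & q & 0 & 0 & e_n & 0\\
\rho_{\alpha_j}(g) & 0 & d & 0 & d & 0 & 0\\ \hline
\lambda(g) & 2p+r & q+Nd & q+r & Nd & e_n & e_{n+1}+f_{n+1}
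\end{array}
\]
The projections $p,q,r,e_n,f_n$ span a dense subspace of $\A$, their classes
form a $\Z$-basis of $K_0(\A)$, and $K_1(\A)=0$.
\end{lem}

\begin{proof}
Prefixing $b$ sends $C_{m,k}$ into $C_{m+1,k}$ and $P$ into $P$. Prefixing $c$
sends $C_{0,k}$ into $C_{0,k+1}$ and all other points into $P$. Prefixing
$\alpha_j$, where this is allowed, gives a point of $C_{0,0}$. This proves the
table.

The projections $p,q,r$ add up to $1$. The $e_n$ are orthogonal nonzero
subprojections of $q$, and the $f_n$ are orthogonal nonzero subprojections of
$r$. So the closed span of all these projections is a $C^*$-algebra
$\mathcal B\cong\mathbb C\oplus\widetilde{c_0}\oplus\widetilde{c_0}$, where
$\widetilde{c_0}$ is the unitization of $c_0$, and it has the stated K-groups.
By the table, $\mathcal B$ is invariant under the $\rho_a$, so
$\A\subset\mathcal B$. Conversely, $\A$ contains $d$, and hence it contains
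\[
q=1-\rho_c(d),\qquad p=d\,\rho_b(d),\qquad e_n=q\,\rho_b^n(d),\qquad
f_n=\rho_b^n(d)-p-e_n
\]
and $r=1-p-q$.
\end{proof}

\begin{lem}\label{lem:isom}
\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
\item For every $x\in X$ there is an isometry $S_u$ such that
$S_u^*gS_u=g(x)1$ for all $g\in\A$.
\item If $y$ is a monomial of nonzero degree and $L$ is large, then the
isometry $U=T_2^LT_1$ satisfies $U^*yU=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Take $u=cb$ if $x\in P$, and $u=b^mc^k\alpha_1cb$ if $x\in C_{m,k}$.
Then $uX$ is contained in $P$ or in $C_{m,k}$, respectively. By
Lemma \ref{lem:table}, every $g\in\A$ is constant on this set. So
$\rho_u(g)=g(x)1$.

(ii) Let $y=S_\xi gS_\eta^*$ and $L\ge|\xi|,|\eta|$. Then $U^*yU=0$ unless
$\xi=b^i$ and $\eta=b^j$, where $i\ne j$. In that case
$U^*yU=S_{b^{L-i}c}^*\,g\,S_{b^{L-j}c}$. This also vanishes, since neither word
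is a prefix of the other.
\end{proof}

\begin{prop}\label{prop:pi}
For every nonzero positive $y\in\OZN$ there is $V\in\OZN$ with $V^*yV=1$.
\end{prop}

\begin{proof}
It suffices to make $V^*yV$ invertible. We may assume $\|E(y)\|=1$. Choose a
self-adjoint finite sum $y'$ of monomials with $\|y-y'\|<\frac12$, and put
$y_0=E(y')$, so that $\|y_0\|>\frac12$.

Let $R$ be the row $(S_\mu)_{\mu\in\Sigma^k}$, which satisfies $RR^*=1$. For
large $k$, Lemma \ref{lem:coeff} shows that $M=R^*y_0R$ is a self-adjoint
matrix over $\A$, and $\|M\|=\|y_0\|>\frac12$. So there are a point $x\in X$
and a scalar unit column vector $v$ such that $t=v^*M(x)v$ satisfies
$|t|>\frac12$. Take $u$ from Lemma \ref{lem:isom}(i). The contraction
$W=RvS_u$ then satisfies $W^*y_0W=t1$.

The element $W^*(y'-y_0)W$ is a finite sum of monomials of nonzero degree.
By Lemma \ref{lem:isom}(ii), there is an isometry $U$ such that $V=WU$
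satisfies $V^*y'V=t1$. Hence $\|V^*yV-t1\|<\frac12<|t|$, and $V^*yV$ is
invertible.
\end{proof}

The next theorem spells out the term ``universal concrete'' as it is used in
\cite{Ma}.

\begin{thm}\label{thm:univ}
$\OZN$ is simple and purely infinite. Its generators satisfy \eqref{eq:R1} and
\eqref{eq:R2} in the faithful representation $\pi_X$. Conversely, if
isometries $T_1',T_2'$ and partial isometries $S_1',\dots,S_N'$ on a nonzero
Hilbert space satisfy \eqref{eq:R1} and \eqref{eq:R2}, then
$T_i\mapsto T_i'$, $S_j\mapsto S_j'$ defines an isomorphism from $\OZN$ onto
the $C^*$-algebra that they generate.
\end{thm}

\begin{proof}
Since $\OZN\ne\mathbb C$, Proposition \ref{prop:pi} is the standard
characterization of being simple and purely infinite (\cite{C81}). In
particular every nonzero representation is faithful. In $\pi_X$, the operator
$\sum_j(T_2^mT_1^kS_j)(T_2^mT_1^kS_j)^*$ is multiplication by $\chi_{m,k}$.
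So \eqref{eq:R2} is the relation $S_i^*S_i=d$.

For the converse, put
$\chi_{m,k}'=\sum_j(T_2'^{\,m}T_1'^{\,k}S_j')(T_2'^{\,m}T_1'^{\,k}S_j')^*$.
These projections are mutually orthogonal by \eqref{eq:R1}, because no word
$b^mc^k\alpha_j$ is a prefix of another. Let $p'=1-\sum\chi_{m,k}'$. Each
$g\in\A$ takes constant values $g(P)$ and $g(C_{m,k})$ on the sets $P$ and
$C_{m,k}$, and
\[
g\longmapsto g'=g(P)\,p'+\sum_{m,k}g(C_{m,k})\,\chi_{m,k}'
\]
is a unital representation of $\A$. Relation \eqref{eq:R2} says that
$S_j'^*S_j'=d'$, which gives the first half of \eqref{eq:rel}. The definition
of $\chi_{m,k}'$ gives
\begin{gather*}
e_0'=\sum_jS_j'd'S_j'^*,\qquad e_{n+1}'=T_1'e_n'T_1'^*,\qquad
q'=e_0'+T_1'q'T_1'^*,\\
f_n'=T_2'(e_{n+1}'+f_{n+1}')T_2'^*,\qquad r'=T_2'(q'+r')T_2'^* .
\end{gather*}
By the table, these identities and \eqref{eq:R1} are the second half of
\eqref{eq:rel} for $g=e_n,q,f_n,r,1$. These elements span a dense subspace of
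$\A$. Hence the required homomorphism exists, and it is injective by
simplicity.
\end{proof}

\section{The K-groups of $\OZN$}

We use the following case of Pimsner's exact sequence
(\cite[Theorem 4.9]{Pi}, see also \cite[Theorem 8.6]{Ka}).
Let $A$ be a separable unital $C^*$-algebra with $K_1(A)=0$. Let $H$ be a
full, finitely generated projective Hilbert $A$-module with a unital injective
left action of $A$. Let $\mathcal O_H$ be its Cuntz--Pimsner algebra, that is,
the universal $C^*$-algebra for covariant representations of $H$. Then
\begin{equation}\label{eq:Pimsner}
0\longrightarrow K_1(\mathcal O_H)\longrightarrow K_0(A)
\xrightarrow{\ \id-[H]\ }K_0(A)\longrightarrow K_0(\mathcal O_H)
\longrightarrow0
\end{equation}
is exact. Here $[H]$ sends the class of a projection $g\in A$ to the class of
the module $gH$, and the map onto $K_0(\mathcal O_H)$ is induced by the
inclusion.

\begin{lem}\label{lem:coker}
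$K_0(\OZN)$ and $K_1(\OZN)$ are the cokernel and the kernel of
$\Delta=\lambda-\id$ on the free abelian group with basis
$p,q,r,e_n,f_n$ $(n\ge0)$.
\end{lem}

\begin{proof}
Let $H=\bigoplus_{a\in\Sigma}\rho_a(1)\A$, with left action
$g\cdot(h_a)_a=(\rho_a(g)h_a)_a$. It is full because $\rho_b(1)=1$. The action
is injective because every point of $X$ has the form $ax$. Let $\zeta_a$ be the
vector $\rho_a(1)$ in the $a$-th summand. Then
$\langle\zeta_a,\zeta_a\rangle=\rho_a(1)$, and $g$ acts as the finite rank
operator $\sum_a\zeta_a\rho_a(g)\langle\zeta_a,\cdot\,\rangle$. So the images
of the $\zeta_a$ in a covariant representation satisfy \eqref{eq:rel}.
Conversely, $(h_a)_a\mapsto\sum_aS_ah_a$ is a covariant representation by
\eqref{eq:rel} and \eqref{eq:words}. Thus $\mathcal O_H\cong\OZN$.

For a projection $g\in\A$ we have $gH=\bigoplus_a\rho_a(g)\A$, so
$[H]=\lambda$. Now apply \eqref{eq:Pimsner} and Lemma \ref{lem:table}.
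\end{proof}

\begin{thm}\label{thm:K}
$K_0(\OZN)=(\Z/N\Z)[d]\oplus\Z[p]$ with $[1]=0$, and $K_1(\OZN)=0$.
\end{thm}

\begin{proof}
The last row of the table gives
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccccc}
g & r & p & q-e_0 & e_{n+1} & q & f_n\\ \hline
\Delta(g) & q & r+p & e_0 & e_n-e_{n+1} & Nd & f_{n+1}-f_n+e_{n+1}
\end{array}
\]
for $n\ge0$. The upper row is a basis. In the lower row, replace $Nd$ by
$d=f_0+e_0+p$ and put $p$ in front. The resulting list is triangular, with
diagonal entries $\pm1$, with respect to the well-ordered basis
\[
p,\ q,\ r,\ e_0,\ e_1,\ \dots,\ f_0,\ f_1,\ \dots .
\]
So it is a basis as well. Hence $\Delta$ is injective, and its cokernel is
$(\Z/N\Z)[d]\oplus\Z[p]$. Finally, $1=p+q+r=\Delta(p+r)$.
\end{proof}

\begin{cor}\label{cor:CK}
$\OZN$ is not stably isomorphic to a Cuntz--Krieger algebra. For $N\ge2$ it is
not stably isomorphic to $\mathcal O_\infty$.
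\end{cor}

\begin{proof}
The K-groups of a Cuntz--Krieger algebra are the cokernel and the kernel of a
square integer matrix \cite{CII}, so they have equal ranks. Those of $\OZN$
have ranks $1$ and $0$. The group $K_0(\mathcal O_\infty)=\Z$ (\cite{C81}) has
no torsion.
\end{proof}

\section{KMS-states and the entropy of $Z_N$}

Let $\beta>0$. The monomials are analytic for $\gamma$ and span a dense
invariant $*$-subalgebra. So a state $\varphi$ is a KMS-state at inverse
temperature $\log\beta$ exactly when
\begin{equation}\label{eq:KMS}
\varphi(yy')=\beta^{-n}\varphi(y'y)
\quad\text{for all monomials $y,y'$, where $n$ is the degree of $y$.}
\end{equation}
For $\beta>2$ put
\[
\psi(\beta)=\frac1{(\beta-2)(\beta-1)^2}+\frac{\beta}{\beta^2-1}.
\]

\begin{lem}\label{lem:unique}
If there is a KMS-state at $\log\beta$, then $\beta>2$, $\psi(\beta)=1/N$, and
the state is unique.
\end{lem}

\begin{proof}
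Let $\varphi$ be such a state, and write $\hat g=\varphi(g)$. By
\eqref{eq:rel} and \eqref{eq:KMS}, $\varphi(\lambda(g))=\beta\hat g$ for
$g\in\A$. The first three columns of the table give
\[
\hat r=(\beta-2)\hat p,\qquad \hat q=(\beta-1)\hat r,\qquad
N\hat d=(\beta-1)\hat q .
\]
Hence $1=\hat p+\hat q+\hat r=(\beta-1)^2\hat p$ and $N\hat d=\beta-2$.
Since $\hat d\ge\hat p>0$, we get $\beta>2$. The other columns give
$\beta\hat e_0=N\hat d$, $\beta\hat e_{n+1}=\hat e_n$ and
$\beta\hat f_n=\hat e_{n+1}+\hat f_{n+1}$. As $0\le\hat f_n\le1$ for all $n$,
iteration yields
\[
\hat e_n=\frac{\beta-2}{\beta^{n+1}},\qquad
\hat f_n=\sum_{m\ge1}\beta^{-m}\hat e_{n+m}=\frac{\hat e_n}{\beta^2-1}.
\]
Dividing $\hat d=\hat p+\hat e_0+\hat f_0$ by $\beta-2$, we obtain
$1/N=\psi(\beta)$.

These formulas determine $\varphi$ on $\A$. By \eqref{eq:KMS} with $y'=1$,
$\varphi$ vanishes on monomials of nonzero degree. For $|\xi|=|\eta|$ we have
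$\varphi(S_\xi gS_\eta^*)=\beta^{-|\xi|}\varphi(gS_\eta^*S_\xi)$, and
$gS_\eta^*S_\xi\in\A$. So $\varphi$ is determined on $\OZN$.
\end{proof}

\begin{lem}\label{lem:exist}
There is a KMS-state at inverse temperature $\htop(Z_N)$.
\end{lem}

\begin{proof}
Let $\log\beta=\htop(Z_N)$. Consider the gauge invariant state
$\omega(y)=\langle\pi_X(E(y))\delta_{b^\infty},\delta_{b^\infty}\rangle$.
The positive functional $\omega\circ\lambda^k$ has norm
\[
\omega(\lambda^k(1))=\sum_{\mu\in\Sigma^k}\rho_\mu(1)(b^\infty)=\theta_k .
\]
Since $\theta_{k+l}\le\theta_k\theta_l$, we have $\theta_k\ge\beta^k$. So
$\Theta(t)=\sum_{k\ge0}\theta_kt^k$ is finite for $0<t<1/\beta$ and tends to
$\infty$ as $t\uparrow1/\beta$. The gauge invariant states
\[
\varphi_t=\frac1{\Theta(t)}\sum_{k\ge0}t^k\,\omega\circ\lambda^k
\qquad\text{satisfy}\qquad
\varphi_t-t\,\varphi_t\circ\lambda=\frac{\omega}{\Theta(t)} .
\]
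A weak$^*$ cluster point as $t\uparrow1/\beta$ is therefore a gauge invariant
state $\varphi$ with $\varphi\circ\lambda=\beta\varphi$.

We check \eqref{eq:KMS}. Both sides vanish unless $y'$ has degree $-n$. In
that case take large $k,l$ with $k-l=n$. By Lemma \ref{lem:coeff} and the
commutativity of $\A$,
\[
\lambda^k(yy')=\sum_{\mu\in\Sigma^k,\ \nu\in\Sigma^l}
(S_\mu^*yS_\nu)(S_\nu^*y'S_\mu)=\lambda^l(y'y).
\]
Applying $\varphi$ gives $\beta^k\varphi(yy')=\beta^l\varphi(y'y)$.
\end{proof}

\begin{thm}\label{thm:KMS}
The polynomial $G_N$ has exactly one root $\beta_N>N$. There is a KMS-state at
$\log\beta$ if and only if $\beta=\beta_N$. It is unique, and
$\log\beta_N=\htop(Z_N)$.
\end{thm}

\begin{proof}
Both terms of $\psi$ are strictly decreasing on $(2,\infty)$, and $\psi$ falls
from $\infty$ to $0$. So $\psi(\beta)=1/N$ has exactly one solution
$\beta_N>2$. Since $\psi(\beta)>1/\beta$, we have $\beta_N>N$.
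Clearing denominators turns $\psi(\beta)=1/N$ into
\begin{equation}\label{eq:factored}
(\beta-2)(\beta-1)^2(\beta+1)-N\bigl((\beta-1)^3+2\bigr)=0 .
\end{equation}
The left side is $G_N(\beta)$, and it is negative on $[1,2]$. Hence $\beta_N$
is the only root of $G_N$ in $[1,\infty)$.

By Lemma \ref{lem:unique}, a KMS-state can exist only at $\log\beta_N$, and
there is at most one. By Lemma \ref{lem:exist}, one exists at $\htop(Z_N)$.
So these two numbers are equal.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{The numbers $\beta_N$}

We close by comparing \eqref{eq:G} with the sextic \eqref{eq:F} of \cite{Ma}.

\begin{prop}
\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
\item $F_N(\beta_N)=0$ if and only if $N=1$. In that case
$\beta_1=1+\sqrt{1+\sqrt3}$.
\item $\beta_N$ increases with $N$, and $N<\beta_N<N+1$ for $N\ge3$.
In particular $\beta_N/N\to1$.
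\end{enumerate}
\end{prop}

\begin{proof}
(i) Comparison of coefficients gives
\[
F_N(\beta)=\beta^2G_N(\beta)+(N-1)(\beta^3+1),
\]
so $F_N(\beta_N)=(N-1)(\beta_N^3+1)$. Moreover
$G_1(\beta)=(\beta^2-2\beta)^2-3$.

(ii) The first claim holds because $\psi$ is decreasing. For $N\ge3$,
\eqref{eq:factored} gives $G_N(2)<0$ and $G_N(N+1)=N(N^2-2N-2)>0$.
\end{proof}

Thus the value for $N=1$ found in \cite{MaZ} and the asymptotics found in
\cite{Ma} are unchanged. The other values change. For example,
$\beta_2=3.24\ldots$ and $\beta_8=8.31\ldots$, whereas the roots of $F_2$ and
$F_8$ listed in \cite{Ma} are $3.06\ldots$ and $8.16\ldots$.

The correction can be checked in two ways without operator algebras.
First, let $N=8$. The words $\alpha_j$, $\alpha_jbc$, $\alpha_jcb$ can be
concatenated freely in $Z_8$, and different concatenations are different
words. The number $n_k$ of concatenations of length $k$ satisfies
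$n_k=8n_{k-1}+16n_{k-3}$. Since $8\cdot(8.2)^2+16>(8.2)^3$, it follows that
$\htop(Z_8)\ge\log8.2$. This already excludes the root of $F_8$.

Second, $Z_N$ is the coded system of the words $\alpha_jw$, where $w$ runs over
the words in $b,c$ other than $b^mc^k$ with $m\ne k$. For $\beta>2$, the sum of
$\beta^{-|\alpha_jw|}$ over these code words is
\[
N\Bigl(\frac1{\beta-2}-\frac{\beta}{(\beta-1)^2}+\frac{\beta}{\beta^2-1}\Bigr)
=N\psi(\beta).
\]
So $N\psi(\beta)=1$ is the known equation for the entropy of a coded system
(see \cite[Theorem 1.3]{Pa}).

\begin{thebibliography}{99}

\bibitem{BCP}
{\sc T. Bates, T. M. Carlsen and D. Pask},
{\it $C^*$-algebras of labelled graphs III: $K$-theory computations},
Ergodic Theory Dynam. Systems {\bf 37} (2017), pp.\ 337--368;
arXiv:1203.3072.

\bibitem{C77}
{\sc J. Cuntz},
{\it Simple $C^*$-algebras generated by isometries},
Comm. Math. Phys. {\bf 57} (1977), pp.\ 173--185.

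\bibitem{CII}
{\sc J. Cuntz},
{\it A class of $C^*$-algebras and topological Markov chains II: reducible
chains and the Ext-functor for $C^*$-algebras},
Invent. Math. {\bf 63} (1981), pp.\ 25--40.

\bibitem{C81}
{\sc J. Cuntz},
{\it K-theory for certain $C^*$-algebras},
Ann. of Math. {\bf 113} (1981), pp.\ 181--197.

\bibitem{CK}
{\sc J. Cuntz and W. Krieger},
{\it A class of $C^*$-algebras and topological Markov chains},
Invent. Math. {\bf 56} (1980), pp.\ 251--268.

\bibitem{EFW}
{\sc M. Enomoto, M. Fujii and Y. Watatani},
{\it KMS states for gauge action on $\mathcal O_A$},
Math. Japon. {\bf 29} (1984), pp.\ 607--619.

\bibitem{Ka}
{\sc T. Katsura},
{\it On $C^*$-algebras associated with $C^*$-correspondences},
J. Funct. Anal. {\bf 217} (2004), pp.\ 366--401.

\bibitem{LM}
{\sc D. Lind and B. Marcus},
{\it An introduction to symbolic dynamics and coding},
Cambridge University Press, Cambridge (1995).

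\bibitem{MaZ}
{\sc K. Matsumoto},
{\it A simple $C^*$-algebra arising from a certain subshift},
J. Operator Theory {\bf 42} (1999), pp.\ 351--370.

\bibitem{MaPres}
{\sc K. Matsumoto},
{\it Presentations of subshifts and their topological conjugacy invariants},
Doc. Math. {\bf 4} (1999), pp.\ 285--340.

\bibitem{MaAlg}
{\sc K. Matsumoto},
{\it $C^*$-algebras associated with presentations of subshifts},
Doc. Math. {\bf 7} (2002), pp.\ 1--30.

\bibitem{Ma}
{\sc K. Matsumoto},
{\it A class of simple $C^*$-algebras arising from certain nonsofic subshifts},
arXiv:0805.2767 (2008).

\bibitem{MWY}
{\sc K. Matsumoto, Y. Watatani and M. Yoshida},
{\it KMS states for gauge actions on $C^*$-algebras associated with subshifts},
Math. Z. {\bf 228} (1998), pp.\ 489--509.

\bibitem{Pa}
{\sc R. Pavlov},
{\it On entropy and intrinsic ergodicity of coded subshifts},
Proc. Amer. Math. Soc. {\bf 148} (2020), pp.\ 4717--4731;
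arXiv:1803.05966.

\bibitem{Pi}
{\sc M. V. Pimsner},
{\it A class of $C^*$-algebras generalizing both Cuntz--Krieger algebras and
crossed products by $\Z$},
Free probability theory, Fields Inst. Commun. {\bf 12},
Amer. Math. Soc. (1997), pp.\ 189--212.

\bibitem{PWY}
{\sc C. Pinzari, Y. Watatani and K. Yonetani},
{\it KMS states, entropy and the variational principle in full
$C^*$-dynamical systems},
Comm. Math. Phys. {\bf 213} (2000), pp.\ 331--379.

\end{thebibliography}
\end{document}
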